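\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Exa}[thm]{Example}

\begin{document}

\title{An effective Ax--Kochen theorem for congruences and for forms of given height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $p$-adic form of degree $d$ in more than $d^2$ variables has a primitive zero modulo $p^m$ once $p>(2dm)^{Cd^8}$, with $C$ absolute. For a nonsingular integer form of height $H$, this gives Artin's conjecture at all primes above a bound that is singly exponential in $d$ and polynomial in $\log H$. We find a solution over a large residue field by colliding jets, and then descend it using the Lang--Weil bound on a variety whose degree is polynomial in $m$.
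\end{abstract}

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\O$, uniformizer $\pi$, residue field $k=\F_q$, and valuation $v$, where $v(\pi)=1$. A vector over $\O$ is \emph{primitive} if one of its coordinates is a unit. Artin conjectured that a form of degree $d$ in $n>d^2$ variables over $\O$ has a nontrivial zero, or equivalently, a primitive zero modulo $\pi^m$ for every $m$. This holds for $d\leq 3$, but Terjanian \cite{Ter} disproved it for $d=4$ and $K=\Q_2$.

Here is what is known for large primes; see also the survey \cite{HBsurvey}.
\begin{description}
\item[a)] Ax and Kochen \cite{AK} prove the conjecture over $\Q_p$ for $p\geq p_0(d)$. Brown \cite{Brown} shows that one can take for $p_0(d)$ a tower of five $2$'s topped by $d^{11^{4d}}$.
\item[b)] For $d=5,7,11$, a minimal model has a nonsingular zero modulo $\pi$ once $q$ exceeds a small explicit bound \cite{LL,LY,Wooley,BK}. This method cannot treat $d=4,6,8,9,10$ or any $d\geq 12$, where the reduction can be everywhere nonreduced.
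\item[c)] Heath-Brown \cite{HB} proves that $r$ quadratic forms in more than $4r$ variables have a common zero when $q>(2r)^r$. For $r$ cubic forms, Dietmann and Wooley \cite{DW} reach all primes, with more than $30r^2$ variables in place of $9r$.
\item[d)] For a given nonsingular integer form of height $H$, the Chevalley--Warning theorem and Hensel's lemma deal with the primes that do not divide the discriminant. The remaining primes can be as large as a power of $H$.
\end{description}

For general $d$ and $m$, we know of no bound better than Brown's even for the congruence modulo $p^m$. In this note we give one that is singly exponential in $d$ and polynomial in $m$.

\begin{thm}\label{thm:artin}
Let $f_1,\dots,f_r\in\O[X_1,\dots,X_n]$ be forms of degrees $1\leq d_i\leq d$, with $n>d_1^2+\dots+d_r^2$. Let $m\geq 1$, and suppose that
\begin{equation}
p>(2ndm)^{230n^4}.
\label{eq:p}
\end{equation}
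Then $f_1,\dots,f_r$ have a common primitive zero modulo $\pi^m$.
\end{thm}

For one form we can set all but $d^2+1$ variables to zero, so $p>(2dm)^{Cd^8}$ suffices. Throughout, $C$ denotes an effectively computable absolute constant.

\begin{Exa}
Let $N$ be a form over $\O$ that lifts the norm form of $\F_{q^d}/\F_q$. The form $\sum_{i=0}^{d-1}\pi^iN(X^{(i)})$ in $d^2$ variables has no primitive zero modulo $\pi^d$. Thus the number of variables in Theorem \ref{thm:artin} is optimal for $m\geq d$. Terjanian's form shows that some hypothesis on $p$ is needed.
\end{Exa}

We obtain exact zeros as follows.

\begin{Cor}\label{cor:disc}
Let $f$ be a form of degree $d\geq 2$ in $d^2+1$ variables over $\O$, and let $\Delta$ be the resultant of its partial derivatives. If $\Delta\neq 0$ and $p>(2d(1+v(\Delta)))^{Cd^8}$, then $f$ has a nontrivial zero over $K$.
\end{Cor}

\begin{Cor}\label{cor:height}
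Let $f\in\Z[X_1,\dots,X_n]$ be a nonsingular form of degree $d\geq 2$, with $n>d^2$ and coefficients at most $H$ in absolute value. Then $f$ has a nontrivial zero over $\Q_p$ for every prime
\[p>d^{Cd^{10}}(\log 2nH)^{Cd^8}.\]
\end{Cor}

\begin{Rem}
We have not been able to remove the dependence on $m$, so we do not obtain a singly exponential value of $p_0(d)$ valid for all forms at once. What Theorem \ref{thm:artin} says about a counterexample at a prime $p$ is that it has primitive zeros modulo $\pi^m$ for all $m<p^{1/(Cd^8)}/(2d)$.
\end{Rem}

Theorem \ref{thm:artin} rests on a descent result for arbitrary congruences. For a perfect $k$-algebra $R$, put $\O_R=\O\otimes_{W(k)}W(R)$. If $\kappa$ is a perfect field, then $\O_\kappa$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $\kappa$. Call $\kappa$ \emph{regular} if it is perfect and $k$ is algebraically closed in it.

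\begin{thm}\label{thm:descent}
Let $n,d,m\geq1$ satisfy \eqref{eq:p}, and let $F_1,\dots,F_r\in\O[X_1,\dots,X_n]$ have degree at most $d$. If the congruences $F_i\equiv 0\pmod{\pi^m}$ have a common solution in $\O_\kappa^n$ for some regular $\kappa$, then they have one in $\O^n$.
\end{thm}

The hypothesis says that the variety of solutions modulo $\pi^m$ contains a geometrically irreducible subvariety. The Lang--Weil bound \cite{LW} cannot be applied to that subvariety directly, since the equations for the $\pi$-adic digits of a solution have degrees that grow like $p^m$. For estimates of Lang--Weil type over finite rings, in large residue characteristic, see \cite{Nguyen}.

In Section \ref{sec:regular} we verify the hypothesis of Theorem \ref{thm:descent} for Artin's problem. The argument combines Lang's dimension count \cite{Lang} with an analogue of the minimal log canonical center, which Koll\'ar \cite{Kollar} used to find geometrically irreducible subvarieties in characteristic zero. We measure singularities by jets, as in Musta\c{t}\u{a} \cite{Mustata}, and we collide two jets as in the fusion construction of \cite{BD}. In Section \ref{sec:general} we move the solution until it is generic in its residue class, in coordinates of controlled degree. Only one digit then matters, and the bounds of Section \ref{sec:degrees} lead to a variety of small degree.

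\medskip
\noindent\textbf{Notation.} An element of $\O_R$ has a unique expansion $\sum_{i\geq 0}[a_i]\pi^i$, where $[\,\cdot\,]$ is the Teichm\"uller lift. We call the $a_i\in R$ its \emph{digits}. A \emph{perfect polynomial} is a polynomial with exponents in $\Z[1/p]_{\geq0}$. The digits of a sum or product are perfect polynomials over $k$ in the digits of the terms, and multiplication by $[t]$ multiplies every digit by $t$. A suitable $p$-power of a perfect polynomial is a polynomial, so perfect polynomials define closed sets and continuous maps in the Zariski topology.

If $\kappa$ is regular and $u$ is a tuple of indeterminates, then the perfect closure of $\kappa(u)$ is regular. For a polynomial $Q$ over $\O_\kappa[1/\pi]$,
\begin{equation}
v(Q([u]))=\text{the least valuation of a coefficient of }Q.
\label{eq:gauss}
\end{equation}
The degree of a $k$-variety is the sum of the degrees of its geometric components.

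\section{Solutions over a regular extension}\label{sec:regular}

This section needs no hypothesis on $p$.

\begin{Prop}\label{prop:regular}
Let $f_1,\dots,f_r$ be as in Theorem \ref{thm:artin}. For every $m\geq 1$ there are a regular $\kappa$ and a primitive $x\in\O_\kappa^n$ with $f_i(x)\equiv 0\pmod{\pi^m}$ for all $i$.
\end{Prop}

Set $a=nm$ and $A=\O_{\bar k}/\pi^{da}$. Taking digits identifies $(A[s]/s^B)^n$ with an affine space of dimension $ndaB$ over $\bar k$. A \emph{cylinder} $\mathcal C\subset A[s]^n$ is the preimage of an irreducible closed subset of $(A[s]/s^B)^n$ that contains $0$, for some $B$. One may always increase $B$, and this does not change the codimension. Say that $\mathcal C$ has \emph{order} $b\geq 1$ if
\[f_i(x)\in(\pi^{d_ia},s^{d_ib})\qquad\text{for all }x\in\mathcal C\text{ and all }i.\]
These conditions amount to $ab\sum d_i^2$ equations on the digits. Taking a component through $0$ of their zero set, we see that
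\begin{equation}
\gamma:=\inf\left\{\frac{\codim\mathcal C}{b}:\ \mathcal C\text{ has order }b\right\}\leq a\sum d_i^2\leq a(n-1).
\label{eq:gamma}
\end{equation}

\begin{Lem}\label{lem:fusion}
If $\mathcal C_1,\mathcal C_2$ are cylinders of orders $b_1,b_2$, then there is a cylinder $\mathcal C\subset\mathcal C_1\cap\mathcal C_2$ of order $b_1+b_2$ and codimension $\codim\mathcal C_1+\codim\mathcal C_2$.
\end{Lem}

\begin{proof}
Take $B\geq d(b_1+b_2)$ such that both cylinders are defined modulo $s^B$. Let $\mathcal P$ be the space of $x\in A[s]^n$ of degree less than $2B$. For $\lambda\in\bar k^\times$, the map
\[x\mapsto\big(x(s)\bmod s^B,\ x(s+[\lambda])\bmod s^B\big)\]
is a bijection on $\mathcal P$ by the Chinese remainder theorem. It and its inverse are given by perfect polynomials in the digits and $\lambda^{\pm1}$. Therefore
\[\Sigma=\{(x,\lambda)\in\mathcal P\times\bar k^\times:\ x(s)\in\mathcal C_1,\ x(s+[\lambda])\in\mathcal C_2\}\]
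is irreducible, has codimension $\codim\mathcal C_1+\codim\mathcal C_2$, and contains $\{0\}\times\bar k^\times$. The fiber at $\lambda=0$ of its closure in $\mathcal P\times\A^1$ contains $0$ and has this same pure codimension in $\mathcal P$. Let $\mathcal C$ be the cylinder defined modulo $s^{2B}$ by a component of that fiber through $0$.

The two conditions defining $\Sigma$ are closed on $\mathcal P\times\A^1$. So is the condition that $f_i(x)$ be divisible modulo $\pi^{d_ia}$ by the monic polynomial $s^{d_ib_1}(s-[\lambda])^{d_ib_2}$, which also holds on $\Sigma$. At $\lambda=0$ these conditions give the lemma.
\end{proof}

Let $\mathcal R$ be the ring of perfect polynomials over $\bar k$ in the $nda$ digits of a point of $A^n$. For $x\in A[s]^n$, the digits of $x([\varepsilon])$ lie in $\bar k[\varepsilon^{1/p^\infty}]$. For $G\in\mathcal R$, put
\[\ord_{\mathcal C}G=\inf_{x\in\mathcal C}\ \ord_\varepsilon G\big(x([\varepsilon])\big).\]
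This can only increase when $\mathcal C$ shrinks. For large $B$, the elements of $\mathcal C$ of degree less than $B$ form an irreducible set, on which $\ord_\varepsilon G(x([\varepsilon]))\geq t$ is a closed condition. These sets increase with $B$, so
\begin{equation}
\ord_{\mathcal C}(GG')\geq 2t\quad\Longrightarrow\quad\ord_{\mathcal C}G\geq t\ \text{ or }\ \ord_{\mathcal C}G'\geq t.
\label{eq:prime}
\end{equation}

\begin{Lem}\label{lem:divide}
Let $\mathcal C$ have order $b$, and let $1\leq t<b$ and $1\leq j\leq da$ be integers. Suppose that $\ord_{\mathcal C}G\geq t$ whenever $G$ is one of the first $j$ digits of a coordinate. Then there is a cylinder of order $b-t$ and codimension at most $\codim\mathcal C-njt$.
\end{Lem}

\begin{proof}
We first show that $x\equiv0\pmod{\pi^j,s^t}$ for all $x\in\mathcal C$. Otherwise some coordinate has the form $x_l=s^tx'+\pi^ix''$, where $i<j$, $\deg x''<t$, and $x''\not\equiv0\pmod\pi$. By hypothesis $x_l([\varepsilon])$ is divisible by $[\varepsilon^t]$ modulo $\pi^j$, and hence so is $\pi^ix''([\varepsilon])$. But the digit of index $i$ of the latter is a nonzero polynomial in $\varepsilon$ of degree less than $t$, a contradiction.

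The condition $x\equiv 0\pmod{s^t}$ is therefore given on $\mathcal C$ by $n(da-j)t$ equations. A component through $0$ of their zero set has the form $s^t\mathcal C'$ for a cylinder $\mathcal C'$, and
\[\codim\mathcal C'\leq\codim\mathcal C+n(da-j)t-ndat.\]
Since $f_i(s^tx)=s^{d_it}f_i(x)$, the cylinder $\mathcal C'$ has order $b-t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Choose cylinders of orders $b_\nu$ whose codimensions are $(\gamma+o(1))b_\nu$ as $\nu\to\infty$. Applying Lemma \ref{lem:fusion} repeatedly to copies of each, we can assume that $b_\nu\to\infty$. Call a sequence $(\mathcal C_\nu)$ of cylinders \emph{extremal} if, for some integer $h\geq1$, each $\mathcal C_\nu$ has order $hb_\nu$ and $\codim\mathcal C_\nu\leq\gamma hb_\nu+o(b_\nu)$. By Lemma \ref{lem:fusion}, any two extremal sequences contain a common one, term by term.

Fix a nonprincipal ultrafilter on the indices. Let $\mathfrak p$ be the set of $G\in\mathcal R$ for which there are an extremal sequence and a $\delta>0$ with $\ord_{\mathcal C_\nu}G\geq\delta b_\nu$ for almost all $\nu$. Finitely many elements of $\mathfrak p$ can be witnessed by the same sequence, so $\mathfrak p$ is an ideal. It does not contain $1$, it is prime by \eqref{eq:prime}, and it is stable under $\mathrm{Gal}(\bar k/k)$. It contains the first $d_ia$ digits of $f_i$, because on a cylinder of order $b$ the element $f_i(x([\varepsilon]))$ is divisible by $[\varepsilon^b]$ modulo $\pi^{d_ia}$.

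Let $j=\lfloor\gamma/n\rfloor+1$, so that $j\leq a$ by \eqref{eq:gamma}. Suppose that the first $j$ digits of every coordinate lie in $\mathfrak p$. Take a common witness with $\delta<1$, and apply Lemma \ref{lem:divide} with $t_\nu=\lfloor\delta b_\nu\rfloor$. For infinitely many $\nu$ we obtain
\[\gamma(hb_\nu-t_\nu)\leq\gamma hb_\nu+o(b_\nu)-njt_\nu.\]
Hence $nj\leq\gamma$, a contradiction.

By Galois descent, $\mathfrak p$ is extended from a prime ideal of the ring of perfect polynomials over $k$. The residue field $\kappa$ of that prime is regular. The images of the digits in $\kappa$ define a vector $x\in\O_\kappa^n$ with $f_i(x)\equiv0\pmod{\pi^{d_ia}}$, and the least valuation $e$ of its coordinates satisfies $e\leq\gamma/n\leq a-m$. The vector $x/\pi^e$ has the required properties.
\end{proof}

\section{Two bounds for degrees}\label{sec:degrees}

Let $Y=(Y_1,\dots,Y_n)$, and write $\partial_\alpha=\partial^\alpha/\alpha!$. Let $Q\in\O[Y]$ be nonzero, let $\kappa\supset k$ be perfect, and let $P\in\kappa^n$. Define
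\[\mu_Q(P)=\min_\alpha\big(v(\partial_\alpha Q(y))+|\alpha|\big),\]
where $y\in\O_\kappa^n$ lifts $P$. This is the least valuation of a coefficient of $Q(y+\pi U)$ as a polynomial in $U$. It is thus independent of the lift, and $v(Q(y))\geq\mu_Q(P)$ for every lift.

Let $Q_{\alpha,i}\in k[Y^{1/p^\infty}]$ be the digit of index $i$ of $\partial_\alpha Q([Y])$. Then
\[\mu_Q(P)=\min\{i+|\alpha|:\ Q_{\alpha,i}(P)\neq0\},\]
so $\mu_Q$ is an upper semicontinuous function on $\A^n_k$. If $\deg Q\leq N$, then $\deg Q_{\alpha,i}\leq N$. Indeed, after homogenizing $\partial_\alpha Q$ to degree $N$, scaling the variables by $t$ multiplies each digit by $t^N$.

\begin{Lem}\label{lem:mult}
If $\deg Q\leq N$, with $N\geq1$, then $P$ lies on an irreducible $k$-variety of degree at most $N^n$ on which $\mu_Q\geq\mu_Q(P)$.
\end{Lem}

\begin{proof}
Let $Z$ be an irreducible $k$-variety through $P$ whose generic point $\eta$ satisfies $\mu_Q(\eta)<\mu_Q(P)$. It suffices to find an irreducible $Z'\subsetneq Z$ through $P$ with $\deg Z'\leq N\deg Z$, since we can then iterate, starting from $\A^n$.

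Let $\kappa'$ be the perfect closure of $k(Z)$. The ring $\O_{\kappa'}$ contains a discrete valuation ring $\O'\supset\O$ with uniformizer $\pi$ and residue field $k(Z)$: lift a separating transcendence basis, and then lift a primitive element by Hensel's lemma. Choose a lift $y$ of $\eta$ with coordinates in $\O'$. Among the $\alpha$ attaining the minimum that defines $\mu_Q(\eta)$ at $y$, take one with $|\alpha|$ maximal, and put $i=v(\partial_\alpha Q(y))$. By maximality and Taylor's formula,
\[\partial_\alpha Q([\eta])\equiv\partial_\alpha Q(y)\pmod{\pi^{i+1}}.\]
Hence $\varphi=Q_{\alpha,i}(\eta)$ is a nonzero element of $k(Z)$ itself, and not only of $\kappa'$. Also $Q_{\alpha,i}(P)=0$, because $i+|\alpha|<\mu_Q(P)$.

Choose $e$ such that $Q_{\alpha,i}^{p^e}$ is a polynomial. Its degree is at most $Np^e$. Let $Z'$ be a component through $P$ of its zero set on $Z$. The multiplicity of $Z'$ in this hypersurface section is $p^e\ord_{Z'}(\varphi)$, which is positive and so at least $p^e$. B\'ezout's theorem gives $p^e\deg Z'\leq Np^e\deg Z$.
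\end{proof}

We next need to arrange that $P$ is a smooth point. We use two known facts.
\begin{description}
\item[(F1)] (Chardin \cite{Chardin}) On a geometrically reduced variety of pure dimension $s$ and degree $\delta$ in $\A^n$, the polynomials of degree at most $t$ span a space of dimension at most $\delta\binom{t+s}{s}$.
\item[(F2)] Let $E$ be a field, and let $h_1,\dots,h_c\in E[Y_1,\dots,Y_c]$ have degree at most $e$. Let $\mathcal A$ be the product of the local rings of $E[Y_1,\dots,Y_c]/(h_1,\dots,h_c)$ at finitely many isolated zeros. Then $\mathcal A$ is spanned by the polynomials of degree at most $c(e-1)$. This follows from the nondegeneracy of the B\'ezoutian in $\mathcal A\otimes_E\mathcal A$ \cite{SS}, since the B\'ezoutian has degree at most $c(e-1)$.
\end{description}
The way in which (F2) yields a lower bound for a Hilbert function below is due to Chardin and Philippon \cite{CP}.

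\begin{Lem}\label{lem:jacobian}
Let $Z\subset\A^n_k$ be an irreducible component, of codimension $c\geq1$, of the zero set of some polynomials of degree at most $D$. Then there are $c$ polynomials of degree at most $t=2n^2D$ that vanish on $Z$ and have independent differentials at its generic point.
\end{Lem}

\begin{proof}
Let $I$ be the ideal of $Z$, and put $s=n-c$. If the lemma fails, there is a $k$-derivation $\theta\colon k[Y]\to k(Z)$ that kills $I_{\leq t}$ but not $I$. The ideal $I'=\{Q\in I:\theta Q=0\}$ is $I$-primary, contains $I^2$, and has colength $2$ at the generic point of $Z$. Moreover $I'_{\leq t}=I_{\leq t}$.

Extend scalars to $\bar k$, choose general linear coordinates, and put $E=\bar k(Y_{c+1},\dots,Y_n)$. The algebra $\mathcal B=E[Y_1,\dots,Y_c]/(I')$ has dimension $2\deg Z$ over $E$. Take $c$ general linear combinations of the given equations. The geometric components of $Z$ are components of their zero set, and their squares lie in $(I')$. By (F2), $\mathcal B$ has a basis consisting of monomials in $Y_1,\dots,Y_c$ of degree at most $2cD$. Multiplying these by the monomials in the other variables of degree at most $t-2cD$, and using (F1), we find
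\[2\deg Z\binom{t-2cD+s}{s}\leq\dim k[Y]_{\leq t}/I'_{\leq t}\leq\deg Z\binom{t+s}{s}.\]
This is impossible, since the ratio of the first binomial coefficient to the second is at least $1-2csD/t\geq 3/4$.
\end{proof}

\begin{Prop}\label{prop:center}
Let $P\in\kappa^n$ and $N\geq1$. There are an irreducible $k$-variety $Z$ through $P$, of some codimension $c\geq0$, polynomials $h_1,\dots,h_c\in k[Y]$ vanishing on $Z$, and a $c\times c$ minor $J$ of their Jacobian matrix, such that:
\begin{description}
\item[(i)] $J(P)\neq0$, and $J$ and the $h_i$ have degree at most $(2n^3)^{n+1}N^n$;
\item[(ii)] $\mu_Q\geq\mu_Q(P)$ on $Z$ for every nonzero $Q\in\O[Y]$ of degree at most $N$.
\end{description}
\end{Prop}

\begin{proof}
Put $D_j=(2n^3)^jN^n$. Let $V_j$ be the zero set of all polynomials over $k$ of degree at most $D_j$ that vanish at $P$. Let $s_j$ be the largest dimension of a component of $V_j$ through $P$. Then $s_j=s_{j+1}$ for some $j\leq n$. Choose a component $Z$ of $V_{j+1}$ through $P$ of this dimension. It is also a component of $V_j$.

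If $c=0$, take $J=1$. Otherwise Lemma \ref{lem:jacobian} gives $h_1,\dots,h_c$ and a minor $J$, all of degree at most $D_{j+1}$, with $J$ not identically zero on $Z$. As $Z\subset V_{j+1}$, this forces $J(P)\neq0$.

A variety of degree $\delta$ is the zero set of polynomials of degree at most $\delta$ \cite[Proposition 3]{Heintz}. Hence $Z\subset V_0$ lies in each of the varieties provided by Lemma \ref{lem:mult}, which proves (ii).
\end{proof}

\section{A solution in general position}\label{sec:general}

Assume the hypotheses of Theorem \ref{thm:descent}. Call $X_1,\dots,X_n$ and the $F_i/\pi^m$ the \emph{test polynomials}. In this section a \emph{solution} is a vector $x\in\O_\kappa^n$, for some regular $\kappa$, at which the test polynomials are integral and whose coordinates are algebraically independent over $K$.

\begin{Prop}\label{prop:general}
There are a solution $x$ and algebraically independent $g_1,\dots,g_n\in K[X]$ of degree at most $(2ndm)^{3n}$ such that $y=g(x)$ is integral and its reduction $\bar y$ satisfies
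\[v(Q(y))=\mu_Q(\bar y)\qquad\text{for every nonzero }Q\in\O[Y]\text{ of degree less than }p.\]
\end{Prop}

For a solution $x$, put $L=\O_\kappa[1/\pi]$ and
\[T(x)=\{\theta\in L^n:\ v(\theta\cdot\nabla Q(x))\geq v(Q(x))\text{ for all }Q\in K[X]\}.\]
Taking $Q=X_j$ shows that $T(x)\subset\O_\kappa^n$. Let $\ell(x)$ be the length of $\O_\kappa^n/T(x)$. If $x_0$ satisfies the congruences and $u$ is an $n$-tuple of indeterminates, then $x_0+\pi^m[u]$ is a solution. By \eqref{eq:gauss}, its module $T$ contains $\pi^m$ times every integral vector, so it has $\ell\leq nm$.

Fix a solution $x$ for which $\ell(x)$ is minimal, over all regular $\kappa$. Write $T=T(x)$. For $D\geq1$, define $T_D$ in the same way, using only the $Q$ of degree at most $D$. Then
\begin{equation}
\pi^{nm}\O_\kappa^n\subset T\subset T_D\subset\O_\kappa^n.
\label{eq:chain}
\end{equation}
We view a vector field $\xi\in K[X]^n$ also as a derivation of $K[X]$.

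\begin{Lem}\label{lem:flow}
Let $\xi$ have entries of degree at most $\delta$. If $\xi(x)\in T_{d+m\delta}$, then $\pi\xi(x)\in T$.
\end{Lem}

\begin{proof}
By induction on $j$, the values $(\xi^j\Phi)(x)$ are integral for all test polynomials $\Phi$ and all $j\leq m$. Consider the truncated flow
\[\Psi(X,S)=\sum_{j=0}^m\frac{(\pi S)^j}{j!}\,\xi^jX,\]
and put $x'=\Psi(x,[u])$ for an indeterminate $u$. Since $p>m$, the vector $x'$ is integral. As a polynomial in $\pi S$, the expression $F_i(\Psi(x,S))$ has integral coefficients, and for $j\leq m$ its $j$th coefficient is $(\xi^jF_i)(x)/j!$. Hence $F_i(x')\equiv0\pmod{\pi^m}$.

For nonzero $Q\in K[X]$, write $Q(\Psi(X,S))=\sum_jR_j(X)S^j$, where $R_0=Q$. By \eqref{eq:gauss},
\[v(Q(x'))=\min_jv(R_j(x))<\infty.\]
So $x'$ is a solution. Let $\theta_1,\dots,\theta_n$ be a basis of $T$. Applying the definition of $T$ to the $R_j$, we see that $T(x')$ contains the $n+1$ vectors
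\[\frac{\partial\Psi}{\partial X}(x,S)\,\theta_1,\quad\dots,\quad\frac{\partial\Psi}{\partial X}(x,S)\,\theta_n,\quad\frac{\partial\Psi}{\partial S}(x,S),\]
evaluated at $S=[u]$. At $S=0$ these vectors are $\theta_1,\dots,\theta_n,\pi\xi(x)$. By \eqref{eq:gauss}, each of their $n\times n$ minors has valuation at $S=[u]$ no larger than at $S=0$. Therefore $\ell(x')$ is at most the length of $\O_\kappa^n/(T+\O_\kappa\pi\xi(x))$. The minimality of $\ell(x)$ gives $\pi\xi(x)\in T$.
\end{proof}

\begin{Lem}\label{lem:index}
Put $D_i=d(2n^2m^2)^i$. Then $T_{D_n}/T$ has length at most $n$.
\end{Lem}

\begin{proof}
We construct polynomials $G_i$ with $\deg G_i\leq D_i$ and vector fields $\xi_i$, for $1\leq i\leq n$, such that
\[\pi\xi_i(x)\in T,\qquad\xi_iG_j=0\ \text{ for }j<i,\qquad\xi_iG_i(x)/G_i(x)\ \text{ is a unit}.\]
Suppose that $G_1,\dots,G_i$ have been chosen, where $0\leq i<n$. Cramer's rule gives a nonzero vector field $\xi$ of degree at most $\delta=nD_i$ that kills them. Let $\rho(D)$ be the least integer with $\pi^{\rho(D)}\xi(x)\in T_D$. This is nondecreasing in $D$, and by \eqref{eq:chain} it takes at most $nm+1$ values. Hence $\rho(D)=\rho(D+m\delta)$ for some $D=d+jm\delta$ with $0\leq j\leq nm$. Note that $D\leq D_{i+1}$.

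Put $\xi_{i+1}=\pi^{\rho(D)}\xi$. Lemma \ref{lem:flow} gives $\pi\xi_{i+1}(x)\in T$. Since $\xi_{i+1}(x)$ lies in $T_D$ but not in $\pi T_D$, there is a suitable $G_{i+1}$ of degree at most $D$.

The linear map $\theta\mapsto(\theta\cdot\nabla G_j(x)/G_j(x))_j$ sends $T_{D_n}$ into $\O_\kappa^n$. It sends the vectors $\pi\xi_i(x)\in T$ to the rows of a triangular matrix whose determinant has valuation $n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
By Lemma \ref{lem:index}, we have $T_D=T_{2nmD}$ for some $D=(2nm)^jD_n$ with $0\leq j\leq n$. Here $d\leq D\leq(2ndm)^{3n}$. The dual lattice of $T_D$ is generated by the vectors $\nabla Q(x)/Q(x)$ with $\deg Q\leq D$, so some $n$ of them form a basis. Let $g_1,\dots,g_n$ be the corresponding polynomials, scaled by powers of $\pi$ so that each $y_i=g_i(x)$ is a unit. Their Jacobian determinant $\mathcal J$ is nonzero, so they are algebraically independent.

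Let $\eta_i$ be the derivation $\partial/\partial g_i$ of $K(X)$. The vectors $\eta_i(x)$ form a basis of $T_D$. Choose $e$ such that $\pi^e\mathcal J(x)$ is a unit. Then $\pi^e\mathcal J\eta_i$ is a polynomial vector field of degree at most $nD$, and its value at $x$ lies in $T_D=T_{2nmD}\subset T_{d+mnD}$. By Lemma \ref{lem:flow}, $\pi\eta_i(x)\in T$. This implies
\[v\left(\frac{\partial Q}{\partial Y_i}(y)\right)+1\geq v(Q(y))\qquad\text{for all }Q\in K[Y].\]
Iterating, we get $v(\partial_\alpha Q(y))+|\alpha|\geq v(Q(y))$ for $|\alpha|<p$.
\end{proof}

\section{Descent to the finite residue field}

We use the explicit Lang--Weil bound of Cafure and Matera \cite[Theorem 7.1]{CM}. If $\mathcal Y$ is a geometrically irreducible affine $\F_q$-variety of dimension $n>0$ and degree $\delta$, and $q>2(n+1)\delta^2$, then
\[\big|\,|\mathcal Y(\F_q)|-q^n\big|\leq(\delta-1)(\delta-2)q^{n-1/2}+5\delta^{13/3}q^{n-1}.\]
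In particular,
\begin{equation}
q>\max\{2(n+1)\delta^2,\ 15\delta^{13/3}\}\quad\Longrightarrow\quad\mathcal Y(\F_q)\neq\emptyset.
\label{eq:LW}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Take $x\in\O_\kappa^n$, $g$, and $y$ from Proposition \ref{prop:general}. Put $D=(2ndm)^{3n}$ and $N=D^{2n}$, so that $N<p$. The fiber $g^{-1}(y)$ over an algebraic closure of $L=\O_\kappa[1/\pi]$ consists of the conjugates $x=x_1,\dots,x_t$ of $x$ over $K(y)$, and $t\leq D^n$. We extend $v$ to that algebraic closure.

\medskip
\emph{Step 1: separating the points of the fiber.} We use successive derivatives, as in Thom's lemma and in Cohen's $p$-adic elimination \cite{Cohen}. Choose a linear form $l$ over $K$ that takes distinct values at the $x_\nu$, and put $w=l(x)$. Let $M(Y,W)\in K[Y,W]$ be the equation of the image of $(g,l)$. It has total degree at most $D^n$, and $M(y,W)$ is a multiple of the minimal polynomial of $w$ over $K(y)$. For $1\leq j\leq t$, let $M_j$ be its $j$th divided derivative in $W$. Then $M_j(y,w)\neq0$.

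Let $\Phi$ be the vector whose entries are the test polynomials and the polynomials $M_j(g(X),l(X))$, the latter scaled to take unit values at $x$. Its entries have degree at most $D^{n+1}$ and are integral at $x$. We claim that for $\nu\neq1$, the vector $\Phi(x_\nu)$ is either not integral or has a different reduction from $\Phi(x)$.

Indeed, put $z=l(x_\nu)-w\neq0$. Then $\sum_{j\geq1}M_j(y,w)z^j=0$, so at least two terms have the least valuation. Let $j\geq2$ be the largest index of such a term. In
\[M_{j-1}(y,w+z)-M_{j-1}(y,w)=\sum_{i\geq j}\binom{i}{j-1}M_i(y,w)z^{i-j+1},\]
the first term has strictly smaller valuation than the others, because $j<p$. Its valuation is at most $v(M_{j-1}(y,w))$. This proves the claim.

\medskip
\emph{Step 2: one equation for the fiber.} Let $\Lambda$ be a vector of indeterminates. Clearing denominators, choose $\Gamma\in\O[Y,W,\Lambda]$, with no nonconstant factor in $K[Y]$, such that
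\begin{equation}
\Gamma(y,W,\Lambda)=\Gamma_0(y)\prod_{\nu=1}^t\big(W-\Lambda\cdot\Phi(x_\nu)\big)
\label{eq:chow}
\end{equation}
for some nonzero $\Gamma_0\in K[Y]$. Over $K(\Lambda)$, this is the equation of the image of $(g,\Lambda\cdot\Phi)$. A general line in $(Y,W)$-space is given by $n$ linear equations, of which $n-1$ do not involve $W$. By B\'ezout's theorem, $\Gamma$ therefore has degree at most $D^{n-1}D^{n+1}=N$ in $(Y,W)$. The analogue of \eqref{eq:chow} holds for the fiber over every point of a dense open set $\mathcal V\subset\A^n_K$.

Let $a$ be the least valuation of a coefficient of $\Gamma(y,W,\Lambda)$. By Gauss's lemma, the reduction of $\pi^{-a}\Gamma(y,W,\Lambda)$ is, up to a nonzero constant, a product of $t$ linear forms. The $\nu$th form is $W-\Lambda\cdot\overline{\Phi(x_\nu)}$ if $\Phi(x_\nu)$ is integral, and is a nonzero form in $\Lambda$ alone otherwise. By Step 1, the forms with $\nu\neq1$ remain nonzero after the substitution $W=\Lambda\cdot\overline{\Phi(x)}$. As $q>t$, there is a vector $\lambda$ over $\O$ such that none of them then vanishes at $\bar\lambda$. Put $G(Y,W)=\Gamma(Y,W,\lambda)$ and $w_0=\lambda\cdot\Phi(x)$. We have
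\begin{equation}
G(y,w_0)=0,\qquad v\big(\partial_WG(y,w_0)\big)=a.
\label{eq:root}
\end{equation}

\medskip
\emph{Step 3: a smooth model.} Apply Proposition \ref{prop:center} with $P=\bar y$ to obtain $Z$, $h_1,\dots,h_c$, and $J$. Let $Q\in\O[Y]$ be a nonzero coefficient of $\Gamma$, viewed as a polynomial in $(W,\Lambda)$. Proposition \ref{prop:general} gives $\mu_Q(\bar y)=v(Q(y))\geq a$. Hence
\begin{equation}
\mu_Q\geq a\quad\text{on }Z.
\label{eq:onZ}
\end{equation}

Lift the $h_i$ and $J$ to $\O[Y]$ without raising degrees. The equations
\begin{equation}
h_i(Y)=\pi U_i\quad(1\leq i\leq c),\qquad VJ(Y)=1
\label{eq:U}
\end{equation}
define a smooth $\O$-scheme of relative dimension $n$. One connected component of its special fiber is $(Z\cap\{J\neq0\})\times\A^c$. Remove the other components of the special fiber, and call the result $\mathcal U$. By Hensel's lemma, the generic point of the special fiber of $\mathcal U$ lifts to an $\O_{\kappa'}$-point for a perfect field $\kappa'$. By \eqref{eq:onZ}, each $Q$ as above has valuation at least $a$ at this point, and so vanishes to order at least $a$ along the special fiber. Since $\mathcal U$ is normal, $\pi^{-a}Q$ is a regular function on $\mathcal U$.

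We can therefore define a closed subscheme $\mathcal W\subset\mathcal U\times\A^2$ by
\begin{equation}
\pi^{-a}G(Y,W)=0,\qquad V'\pi^{-a}\partial_WG(Y,W)=1.
\label{eq:W}
\end{equation}
It is \'etale over $\mathcal U$, hence smooth over $\O$. By \eqref{eq:root}, it has an $\O_\kappa$-point. Let $\mathcal Y$ be the connected component of the special fiber that contains the reduction of this point. It is a smooth closed subvariety of $\A^{n+c+3}_k$ of dimension $n$. Its field of constants embeds in $\kappa$ and so equals $k$. Thus $\mathcal Y$ is geometrically irreducible.

The $c+3$ equations \eqref{eq:U} and \eqref{eq:W} have degree at most
\[(2n^3)^{n+1}N^n+1\leq(2ndm)^{13n^3}.\]
The generic fiber of $\mathcal W$ therefore has degree at most $(2ndm)^{52n^4}$. Its closure in projective space over $\O$ is flat, and the closure of $\mathcal Y$ is a component of the special fiber. Hence $\deg\mathcal Y\leq(2ndm)^{52n^4}$. By \eqref{eq:p} and \eqref{eq:LW}, $\mathcal Y$ has a $k$-point.

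\medskip
\emph{Step 4: recovering a solution.} This $k$-point lifts to $\mathcal W(\O)$. The generic fiber of $\mathcal W$ is \'etale over $\A^n_K$, so the $Y$-coordinates of its lifts fill a nonempty $\pi$-adically open set. Choose a lift whose coordinates $(Y,W)=(y',w')$ satisfy $y'\in\mathcal V$.

The polynomial $\pi^{-a}\Gamma(y',W,\Lambda)$ is integral. By \eqref{eq:W}, its reduction has a simple root $W=\bar w'$ when $\Lambda=\bar\lambda$. Apply Gauss's lemma to the factorization \eqref{eq:chow} over $y'$. Exactly one reduced factor vanishes at $(\bar w',\bar\lambda)$, and that factor involves $W$. Thus there is exactly one $x'\in g^{-1}(y')$ such that $\Phi(x')$ is integral and $v(\lambda\cdot\Phi(x')-w')>0$. These conditions are invariant under $\mathrm{Gal}(\bar K/K)$, so $x'\in K^n$. The test polynomials are integral at $x'$, which says that $x'\in\O^n$ and $F_i(x')\equiv0\pmod{\pi^m}$.
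\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:artin}]
Proposition \ref{prop:regular} gives a primitive solution over some $\O_\kappa$ with $\kappa$ regular. Scale it so that one coordinate equals $1$. Set the corresponding variable equal to $1$ in the $f_i$, and apply Theorem \ref{thm:descent}.
\end{proof}

\section{Exact zeros}

Put $n_0=d^2+1$ and $e=n_0(d-2)+1$. We recall the classical properties of the resultant $\Delta$ of the partial derivatives of a form of degree $d$ in $n_0$ variables. Each $\Delta X_i^e$ lies in the ideal generated by the partial derivatives, over the ring of coefficients. The \emph{Macaulay matrix} represents the map from $n_0$-tuples of forms $(A_i)$ to the form $\sum A_i\,\partial f/\partial X_i$ of degree $e$. Its maximal minors are divisible by $\Delta$, and one of them is nonzero if $\Delta\neq0$.

\begin{proof}[Proof of Corollary \ref{cor:disc}]
At any primitive vector, some partial derivative of $f$ has valuation at most $v(\Delta)$. Theorem \ref{thm:artin} gives a primitive zero modulo $\pi^{2v(\Delta)+1}$, and Hensel's lemma gives an exact zero.
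\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:height}]
All implied constants below are absolute. For an $n\times n_0$ matrix $A$, let $\Delta(A)$ be the resultant attached to the form $f(AX)$. This is a polynomial of degree $d^{O(d^2)}$ in the entries of $A$, and it is nonzero by Bertini's theorem. So there is an integer matrix $A$, with entries of size $d^{O(d^2)}$, such that $\Delta(A)\neq0$. In particular $A$ is injective.

The sum of the absolute values of the coefficients of $f(AX)$ has logarithm at most $d^{O(1)}\log 2nH$. The Macaulay matrix has $d^{O(d^2)}$ rows. Bounding a nonzero maximal minor, we obtain
\[v_p(\Delta(A))\leq\log_2|\Delta(A)|\leq d^{O(d^2)}\log 2nH.\]
Now apply Corollary \ref{cor:disc} to $f(AX)$.
\end{proof}

\end{document}
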